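\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tl}{\cT_{\mathrm{loc}}}
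\newcommand{\hJ}{\widehat{J}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Strongly holonomic sequences and coloured Jones functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cT$ be the quantum torus with parameter $q$ not a root of unity. Berest and Goldberg showed
that the Calogero--Moser index of the Weyl closure of a differential operator can be found by
counting local solutions. We extend their theorem to $q$-difference operators, the case that
motivated their work. An operator $P\in\cT$ has two cotypes on each $q^2$-orbit, and we prove that
these determine the index of the closure of $P$, together with the characteristic polynomial of
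one of its Calogero--Moser matrices. We apply this to Berest's conjecture that the annihilator of
the coloured Jones function of a knot has index at least $2$. We prove the conjecture for all
two-bridge knots, their connected sums and their iterated cables, for all iterated torus knots,
and for every knot with an inhomogeneous recurrence whose right-hand side is nonzero modulo $2$.
For an arbitrary knot we show that the index is even.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $\kk$ be a field isomorphic to $\C$, let $q\in\kk^*$ be an element of infinite order, and let
\[
 \cT=\kk\langle L^{\pm1},M^{\pm1}\rangle/(LM=q^2ML)
\]
be the quantum torus. It acts on sequences $f:\Z\to\kk$ by $(Lf)(k)=f(k+1)$ and
$(Mf)(k)=q^{2k}f(k)$, and the recurrences satisfied by $f$ form a left ideal $\Ann(f)$.
Up to isomorphism, a nonzero left ideal $I\subseteq\cT$ is described by a pair of invertible square
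matrices $(X,Y)$ such that $XY-q^2YX$ has rank at most one (see \cite{BRT} and
Section~\ref{S2.2}). Their size $n(I)$ is the \emph{Calogero--Moser index} of $I$, and it vanishes
exactly when $I$ is cyclic. For instance, the annihilator of $q^{k^2}$ is cyclic, whereas that of
the quantum integer $[k]=(q^{2k}-q^{-2k})/(q^2-q^{-2})$ has index $2$.

The sequence $[k]$ is the unreduced coloured Jones function of the unknot. For any knot
$K\subset S^3$, with zero framing, the coloured Jones function $J_K$ has a nonzero annihilator
$I_K$ \cite{GL}. We put $n(K):=n(I_K)$, where $q$ is transcendental. Following \cite{BG}, we call
a function \emph{strongly holonomic} if its annihilator is nonzero and has positive index.

\begin{conjecture}[Berest {\cite[Conjecture~1.1]{BG}}]\label{Conj}
Every coloured Jones function $J_K$ is strongly holonomic, and moreover $n(K)\ge2$.
\end{conjecture}

With this problem in view, Berest and Goldberg \cite{BG} studied differential operators on a
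curve. They attached to an operator a finite set $j_0<j_1<\ldots$ at each point, its cotype, and
proved that the index of its Weyl closure is the sum of the numbers $j_i-i$ over all points
\cite[Theorem~1.3]{BG}. That theorem does not cover $\cT$, and so leaves open the question:
\begin{center}
\emph{How can one read off the index of $\Ann(f)$ from a minimal recurrence for $f$?}
\end{center}
We answer this question with no restriction on the singularities of the recurrence, and use the
answer to prove Conjecture~\ref{Conj} for several infinite classes of knots.

\subsection*{The holonomicity index}
Consider an operator of order $d$,
\begin{equation}\label{EP}
 P=a_0(M)+a_1(M)L+\ldots+a_d(M)L^d\in\cT,\qquad a_0a_d\neq0 .
\end{equation}
Its \emph{closure} is $\cl(P):=\Tl P\cap\cT$, where $\Tl=\kk(M)[L^{\pm1}]$. Fix $\lambda\in\kk^*$,
put $R:=\kk[[t]]$ and $\lambda_k:=\lambda q^{2k}(1+t)$, and let $m$ be a positive integer that is
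at least the number of roots of $a_d$ in $\kk^*$. We solve the equations
\begin{equation}\label{Ek}
 \sum_{i=0}^d a_i(\lambda_k)\,f(k+i)=0
\end{equation}
in the truncated ring $R/t^m$, on half-lines. Let $S^{\le j}_\lambda$ be the space of sequences
$(f(k))_{k\le j+d}$ satisfying \eqref{Ek} for all $k\le j$, and let $S_\lambda^{\ge j}$ be the
space of sequences $(f(k))_{k\ge j}$ satisfying \eqref{Ek} for all $k\ge j$. The \emph{upper} and
\emph{lower cotypes} of $P$ at $\lambda$ are the multisets of integers in which $j$ has
multiplicity
\[
 \dim S_\lambda^{\le j}-\dim S_\lambda^{\le j-1}\qquad\text{and}\qquad
 \dim S_\lambda^{\ge j}-\dim S_\lambda^{\ge j+1},
\]
respectively. We will see that they do not depend on $m$ and have the same finite size
$g_\lambda$, and that their elements $j^\pm_{\lambda,1}\le\ldots\le j^\pm_{\lambda,g_\lambda}$
satisfy $j^-_{\lambda,i}\le j^+_{\lambda,i}$. We define the \emph{holonomicity index} and the
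\emph{holonomicity polynomial} of $P$ by
\begin{equation}\label{Epi}
 n(P):=\sum_{\lambda}\sum_{i=1}^{g_\lambda}\bigl(j^+_{\lambda,i}-j^-_{\lambda,i}\bigr),\qquad
 \pi_P(M):=\prod_\lambda\prod_{i=1}^{g_\lambda}\ \prod_{j^-_{\lambda,i}<j\le j^+_{\lambda,i}}
 (M-\lambda q^{2j}).
\end{equation}
Here $\lambda$ runs over representatives of $\kk^*/q^{2\Z}$. Only finitely many orbits contribute,
and the choice of representatives is immaterial.

\subsection*{Main theorem}
The lower cotype takes over the role played by the sequence $0,1,2,\ldots$ in the differential
case.

\begin{theorem}\label{TA}
For every operator \eqref{EP}, we have $n(\cl(P))=n(P)$. More precisely, the class of $\cl(P)$ is
represented by Calogero--Moser matrices $(X,Y)$ with
\[
 \det(M-X)=\pi_P(M).
\]
\end{theorem}

Theorem~\ref{T4.1} extends this to ideals that are not closed. From it we derive a second
formula, which computes the index of any ideal from its initial ideals (Theorem~\ref{T4.4}).

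\subsection*{Coloured Jones functions}
Let $d(K)$ be the minimal order of a recurrence for $J_K$.

\begin{theorem}\label{TB}
Conjecture~\ref{Conj} holds for the following knots:
\begin{enumerate}
\item[$(a)$] all two-bridge knots, for which in fact $n(K)\ge d(K)(d(K)-1)+2$;
\item[$(b)$] all connected sums of two-bridge knots, and all connected sums of algebraic knots;
\item[$(c)$] all iterated cables of two-bridge knots, and all iterated torus knots.
\end{enumerate}
\end{theorem}

By an algebraic knot we mean the link of an irreducible plane curve singularity. The bound in
$(a)$ is attained by the torus knots $T(2,b)$, which have index $4$. For $a,b\ge3$ we find
$n(T(a,b))=2(a+b)$, and the figure-eight knot has index $10$. The next result concerns arbitrary
knots.

\begin{theorem}\label{TC}
Let $K$ be any knot.
\begin{enumerate}
\item[$(a)$] The index $n(K)$ is even. Hence the two assertions of Conjecture~\ref{Conj} are
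equivalent.
\item[$(b)$] Suppose that $(QJ_K)(k)=\beta(q,q^{2k})$ for all $k\gg0$, where the operator $Q$ and
the Laurent polynomial $\beta(q,M)$ have coefficients in $\Z[q^{\pm1}]$ and
$\beta\not\equiv0 \pmod 2$. Then $n(K)\ge2$.
\end{enumerate}
\end{theorem}

We do not prove Conjecture~\ref{Conj} for all knots. Our main tool,
Proposition~\ref{P5.4}, requires two conditions on the limit $q\to-1$ that we cannot verify in
general, and we do not know whether every knot has a recurrence as in Theorem~\ref{TC}$(b)$.

\subsection*{Relation to earlier work}
The idea of comparing truncated solutions with a dual space of conditions comes from \cite{BG},
where it is traced back to work of Tsai and Wilson. The passage from conditions to the index is
different here: it rests on comparing the two extreme coefficients of the elements of an ideal
(Proposition~\ref{P2.3}). The classification of ideals of $\cT$ is due to Berest and Chalykh, and
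we use it in the form published in \cite{BRT}. That paper also points out that the ideals attached
to knots in \cite{FGL} give noncyclic examples. Perturbing a singular orbit by a formal parameter
is a device of van Hoeij \cite{vH}. Removable singularities of recurrences are studied in
\cite{ABH,CJKS}, and Koutschan and Zhang \cite{KZ} give an algorithm for $q$-Weyl closures and
desingularize several coloured Jones recurrences. These works are algorithmic and are not
concerned with the Calogero--Moser index. Theorem~\ref{T4.4} is a relation of Fuchs type, in the
spirit of the geometric approach to difference equations in \cite{Ra}.

Our treatment of two-bridge knots relies on L\^e's computation of their skein modules \cite{Le}
and on the nonsymmetric skein module of Berest and Samuelson \cite{BS}. Divisibility properties
similar to Proposition~\ref{P6.1}$(b)$ are studied in \cite{BS}. The first step in the proof of
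Lemma~\ref{L5.3} adapts the argument in \cite{Le} showing that $L-1$ divides the classical limit
of the recurrence polynomial.

\subsection*{Organization of the paper}
Section~\ref{S2} recalls the classification of ideals and expresses $\det(M-X)$ through extreme
coefficients. Section~\ref{S3} identifies the cotypes with the degrees of a space of conditions.
Theorem~\ref{TA} and its consequences are proved in Section~\ref{S4}, and Theorem~\ref{TC} in
Section~\ref{S5}. Section~\ref{S6} contains the proof of Theorem~\ref{TB} and the examples.

\subsection*{Notation and conventions}
We put $\cO:=\kk[M^{\pm1}]$ and $(\tau f)(M):=f(q^2M)$, so that $Lf=\tau(f)L$ in $\Tl$. For
rational functions, $f\doteq g$ means that $f/g$ is a unit of $\cO$. Roots are taken in $\kk^*$
and counted with multiplicity. Ideals of $\cT$ are nonzero left ideals. We write $\ii=\sqrt{-1}$.

\section{Preliminaries}\label{S2}

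This section collects the facts about ideals of $\cT$ on which the index formula depends.

\subsection{Closed ideals}
Multiplying on the left by a power of $L$, we can bring any nonzero operator to the form
\eqref{EP}. If $P$ has minimal order in an ideal $I$, Euclidean division gives $\Tl I=\Tl P$.
Therefore
\[
 \cT P\subseteq I\subseteq\cl(P),
\]
and $I=\cl(P)$ if and only if $\cT/I$ is torsion-free over $\cO$.

\begin{lemma}\label{L2.1}
The $\cT$-module $\cO$ is simple. A $\cT$-module that is finitely generated over $\cO$ is free
over $\cO$. If $f,g\in\kk(M)^*$ and $\tau(f)/f\doteq\tau(g)/g$, then $f\doteq g$.
\end{lemma}

\begin{proof}
No nonempty finite subset of $\kk^*$ is stable under multiplication by $q^2$. Apply this to the
zero set of a submodule of $\cO$, to the support of the torsion submodule, and to the divisor of
$f/g$, respectively.
\end{proof}

\subsection{Calogero--Moser matrices}\label{S2.2}
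Let $n\ge0$ and $X,Y\in\GL_n(\kk)$, and suppose that $XY-q^2YX=vw$ for a column $v$ and a row $w$.
Then
\begin{equation}\label{Emon}
 (X-q^2M)(Y-L)-(q^2Y-L)(X-M)=vw .
\end{equation}
It follows that the following elements of the quotient skew field of $\cT$ are mutually inverse:
\[
 \kappa=1-w(Y-L)^{-1}(X-q^2M)^{-1}v,\qquad \kappa^{-1}=1+w(X-M)^{-1}(q^2Y-L)^{-1}v .
\]
Put $\cF_{X,Y}:=\cT\det(X-M)+\cT\det(Y-L)\,\kappa\subset\Tl$.

\begin{theorem}[\cite{BRT}, Theorem~1 and the formulas following it]\label{T2.2}
Every ideal of $\cT$ is isomorphic to some $\cF_{X,Y}$. Two pairs $(X,Y)$ give isomorphic modules
if and only if they are related by simultaneous conjugation and by rescaling $X$ and $Y$ by
powers of $q^2$.
\end{theorem}

The statement in \cite{BRT} is for right ideals. We have applied the anti-isomorphism
$x\mapsto M$, $y\mapsto L$, replaced the parameter by $q^2$, and transposed the matrices.

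\subsection{Extreme coefficients}
Call a finitely generated left $\cT$-submodule $\cF\subset\Tl$ \emph{fat} if it contains a nonzero
rational function. Let $\cF^+$ be the set of coefficients of $L^0$ in those elements of $\cF$
that involve no positive powers of $L$. Define $\cF^-$ in the same way, using the elements that
involve no negative powers.

\begin{proposition}\label{P2.3}
If $\cF$ is fat, then $\cF^\pm=\cO\phi^\pm$ for some $\phi^\pm\in\kk(M)^*$. Moreover,
$\cF\cong\cF_{X,Y}$ for a pair $(X,Y)$ such that $\chi:=\det(M-X)$ satisfies
\[
 \phi^+/\phi^-\doteq\tau(\chi)/\chi .
\]
\end{proposition}

\begin{proof}
An isomorphism between fat modules extends to an automorphism of the left module $\Tl$, so it is
right multiplication by a unit $L^kf$ with $f\in\kk(M)^*$. Since $\cF L^kf=L^{-k}\cF L^kf$, it
replaces $\cF^\pm$ by $\tau^{-k}(\cF^\pm)f$. The factor $f$ cancels in $\phi^+/\phi^-$, and
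$\tau^{-k}$ is absorbed by rescaling $X$. Thus we may assume that $\cF=\cF_{X,Y}$.

Expand elements of the skew field in $\kk(M)((L^{-1}))$ and in $\kk(M)((L))$. In both expansions,
the elements of
\[
 \cF\kappa^{-1}=\cT\det(X-M)\kappa^{-1}+\cT\det(Y-L)
\]
have all their coefficients in $\cO$. Among them is $\det(Y-L)$, whose extreme coefficients are
nonzero scalars. Hence $\cF^+$ and $\cF^-$ are generated by the first coefficients of the two
expansions of $\kappa$. At $L=\infty$ this coefficient is $1$. At $L=0$, by \eqref{Emon}, it is
\[
 1-wY^{-1}(X-q^2M)^{-1}v=\frac{\det\bigl(q^2Y(X-M)\bigr)}{\det\bigl((X-q^2M)Y\bigr)}
 \doteq\frac{\chi}{\tau(\chi)} .\qedhere
\]
\end{proof}

\section{The holonomicity index}\label{S3}

We now justify the definition \eqref{Epi} by passing to a dual picture. The operator $P$ is as in
\eqref{EP}, and $a_i:=0$ for $i\notin[0,d]$.

\subsection{Spaces of conditions}
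Let $\Delta$ be the $R$-module of finitely supported functions $c:\Z\to\kk((t))/R$. The
\emph{space of conditions} of $P$ at $\lambda$ is the submodule
\[
 V_\lambda(P):=\Bigl\{c\in\Delta\ :\ \sum_k c(k)\,a_{l-k}(\lambda_k)=0\ \text{ for all }
 l\in\Z\Bigr\}.
\]
For a subspace $V\subset\Delta$, let $V^{\le j}$ and $V^{\ge j}$ consist of the elements supported
in $(-\infty,j]$ and $[j,\infty)$. If $\dim V=g<\infty$, we list the jumps of these two
filtrations, with multiplicities, as the \emph{upper degrees} $j_1^+\le\ldots\le j_g^+$ and the
\emph{lower degrees} $j_1^-\le\ldots\le j_g^-$ of $V$. Thus
$\dim V^{\le j}=\#\{i:j_i^+\le j\}$ and $\dim V^{\ge j}=\#\{i:j_i^-\ge j\}$.

\begin{lemma}\label{L3.1}
\begin{enumerate}
\item[$(a)$] The dimension of $V_\lambda(P)$ is at most the number of roots of $a_d$ in
$\lambda q^{2\Z}$. In particular, $t^mV_\lambda(P)=0$.
\item[$(b)$] For any finite-dimensional $V\subset\Delta$, we have $j_i^-\le j_i^+$ for all $i$. If
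$V\ne0$ and $j_1^-=j_1^+$, then $V$ contains a nonzero function supported at one point.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ If $c\in V_\lambda(P)^{\le j}$, the equation with $l=j+d$ reads $c(j)a_d(\lambda_j)=0$. So
the $j$-th graded piece of the filtration has dimension at most the multiplicity of
$\lambda q^{2j}$ as a root of $a_d$.
$(b)$ Since $V^{\le j}\cap V^{\ge j+1}=0$, we have $\#\{i:j_i^+\le j\}\le\#\{i:j_i^-\le j\}$ for
every $j$, which is the first claim. If $j=j_1^-=j_1^+$, then $V^{\ge j}=V$ and $V^{\le j}\neq0$.
\end{proof}

\subsection{Comparison with solution spaces}

\begin{proposition}\label{P3.2}
For all $j\in\Z$,
\[
 \dim S_\lambda^{\le j}=dm+\dim V_\lambda(P)^{\le j},\qquad
 \dim S_\lambda^{\ge j}=dm+\dim V_\lambda(P)^{\ge j}.
\]
Hence the upper and lower cotypes of $P$ at $\lambda$ are the upper and lower degrees of
$V_\lambda(P)$.
\end{proposition}

\begin{proof}
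Choose $b\le j$ such that $a_0(\lambda_k)$ is a unit for all $k<b$. The equations \eqref{Ek} with
$k<b$ extend any solution uniquely to the left. So $S_\lambda^{\le j}$ is isomorphic to the kernel
of the map
\[
 (R/t^m)^{[b,\,j+d]}\longrightarrow(R/t^m)^{[b,\,j]}
\]
defined by \eqref{Ek}. If $k$ is the smallest point in the support of $c\in V_\lambda(P)$, then
$c(k)a_0(\lambda_k)=0$, and so $k\ge b$. By Lemma~\ref{L3.1}$(a)$, the values of $c$ lie in
$t^{-m}R/R$, which the residue pairing identifies with the dual of $R/t^m$. Thus
$V_\lambda(P)^{\le j}$ is the kernel of the transposed map. The dimensions of the source and the
target differ by $dm$, and the first formula follows. For the second, reverse the direction and
exchange $a_0$ with $a_d$.
\end{proof}

\section{The Calogero--Moser index of an ideal}\label{S4}

Here we prove Theorem~\ref{TA} in a form valid for all ideals, and draw three consequences.

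\subsection{Proof of the main theorem}
Let $P$ be an operator of minimal order in an ideal $I$, and put $\cF:=IP^{-1}$. This is a fat
module isomorphic to $I$ and containing $\cT$. For $Q=\sum_ic_i(M)L^i\in\Tl$, define its
\emph{polar part} at $\lambda q^{2j}$ to be the element of $\Delta$ given by
\[
 Q_{\lambda,j}(k):=c_{k-j}(\lambda_j)\bmod R .
\]
By partial fractions, polar parts identify $\Tl/\cT$ with a direct sum of copies of $\Delta$, one
for each point of $\kk^*$. This is the primary decomposition of a torsion $\cO$-module. Hence
$\cF/\cT$ is a direct sum of $R$-submodules of these copies. Since
$(LQ)_{\lambda,j-1}=Q_{\lambda,j}$, the submodule at $\lambda q^{2j}$ does not depend on $j$. We
denote it by $V_\lambda(I;P)$.

\begin{theorem}\label{T4.1}
We have $V_\lambda(I;P)\subseteq V_\lambda(P)$, with equality if $I=\cl(P)$. Let $\pi$ be the
polynomial formed as in \eqref{Epi} from the degrees $j^\pm_{\lambda,i}$ of the spaces
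$V_\lambda(I;P)$. Then $I\cong\cF_{X,Y}$ for a pair with $\det(M-X)=\pi$. In particular,
\[
 n(I)=\sum_{\lambda,i}\bigl(j^+_{\lambda,i}-j^-_{\lambda,i}\bigr).
\]
\end{theorem}

\begin{proof}
The coefficient of $L^{l-j}$ in $QP$ is $\sum_ic_i(M)a_{l-j-i}(q^{2i}M)$. Substituting
$M=\lambda_j$ gives
\[
 (QP)_{\lambda,j}(l)=\sum_kQ_{\lambda,j}(k)\,a_{l-k}(\lambda_k).
\]
So $QP\in\cT$ if and only if $Q_{\lambda,j}\in V_\lambda(P)$ for all $\lambda$ and $j$. This
proves the first assertion.

Write $V=V_\lambda(I;P)$. The polar parts at $\lambda q^{2j}$ of those $Q\in\cF$ that involve no
positive powers of $L$ are exactly the elements of $V^{\le j}$. The polar part of the coefficient
$c_0$ is the value at $j$. The image of $V^{\le j}$ under evaluation at $j$ is an $R$-submodule of
$\kk((t))/R$, so it equals $t^{-u}R/R$ with $u=\dim V^{\le j}/V^{\le j-1}$. The same reasoning
applies to $V^{\ge j}$. Therefore
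\begin{equation}\label{Ephi}
 \phi^\pm\doteq\prod_{\lambda,i}\bigl(M-\lambda q^{2j^\pm_{\lambda,i}}\bigr)^{-1}.
\end{equation}
Since $\tau(M-\lambda q^{2j})\doteq M-\lambda q^{2(j-1)}$, the product for $\tau(\pi)/\pi$
telescopes, and
\begin{equation}\label{Etel}
 \tau(\pi)/\pi\doteq\phi^+/\phi^- .
\end{equation}
Proposition~\ref{P2.3} and Lemma~\ref{L2.1} give $\pi\doteq\det(M-X)$. Both sides are monic
polynomials with nonzero constant term, so they are equal.
\end{proof}

Theorem~\ref{TA} follows from Theorem~\ref{T4.1} and Proposition~\ref{P3.2}. By \eqref{Etel}, the
polynomial $\pi_P$ does not change when $P$ is multiplied on the left by a rational function, so
it depends only on $\cl(P)$.

\begin{corollary}\label{C4.2}
Suppose that $a_0,\ldots,a_d$ have no common root. Then every element of $\cl(P)/\cT P$ is killed
by a product of translates $\tau^k(\pi_P)$. In particular, $n(P)=0$ if and only if
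$\cl(P)=\cT P$.
\end{corollary}

\begin{proof}
The torsion module $\cl(P)/\cT P\cong\cF/\cT$ is supported on the orbits with $V_\lambda(P)\ne0$.
A nonzero element of $V_\lambda(P)$ supported at a single point $j$ would make $\lambda q^{2j}$ a
common root of the $a_i$. By Lemma~\ref{L3.1}$(b)$, each of these orbits therefore contains a root
of $\pi_P$.
\end{proof}

\subsection{Apparent singularities and Casoratians}
The next result corresponds to the Wronskian formula of \cite[Corollary~6.1]{BG}.

\begin{corollary}\label{C4.3}
Let $N=\cT u$ be finitely generated over $\cO$, of rank $d\ge1$, and let $P$ have minimal order in
$\Ann(u)$. Let $W\in\cO$ be the determinant of $u,Lu,\ldots,L^{d-1}u$ in a basis of $N$. Then
$\Ann(u)=\cl(P)$, $\ \pi_P\doteq W$, and $\tau(W)/W\doteq a_0/a_d$.
\end{corollary}

\begin{proof}
Since $N$ is free, $\Ann(u)=\cl(P)$ and $P$ has order $d$. The chains
$\sum_{i=0}^k\cO L^{\pm i}u$ stabilize. So $\Ann(u)$ contains an operator with highest coefficient
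$1$ and an operator with lowest coefficient $1$. Hence $\phi^+\doteq a_d^{-1}$ and
$\phi^-\doteq a_0^{-1}$. On the other hand, $L$ acts on $\bigwedge^dN\cong\cO$ as a unit times
$\tau$, and
\[
 Lu\wedge\ldots\wedge L^du=\pm(a_0/a_d)\,u\wedge\ldots\wedge L^{d-1}u .
\]
Thus $\tau(W)/W\doteq a_0/a_d\doteq\tau(\pi_P)/\pi_P$, and Lemma~\ref{L2.1} applies.
\end{proof}

\subsection{A formula at infinity}
For $u=(a,b)\in\Z^2$ put $e_u:=q^{ab}M^aL^b$, so that $e_ue_{u'}=q^{-\det(u,u')}e_{u+u'}$. Let
$\nu\in\Z^2$ be primitive. The \emph{$\nu$-initial form} of $\sum c_ue_u$ is the sum of those
nonzero terms for which $\det(u,\nu)$ is maximal. For an ideal $I$, the initial forms of its
elements that lie in $\kk[e_\nu^{\pm1}]$ form, together with $0$, an ideal of that ring. Normalize
its generator as
\[
 1+\ldots+z_\nu e_\nu^{k_\nu},\qquad z_\nu\ne0,
\]
with $z_\nu=1$ if $k_\nu=0$.

\begin{theorem}\label{T4.4}
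The nonzero vectors $k_\nu\nu$ are the sides of a convex, possibly degenerate, polygon $\Pi_I$, and
\[
 \prod_\nu z_\nu=q^{\,2\Area(\Pi_I)-2n(I)} .
\]
\end{theorem}

\begin{proof}
First let $I=\cT P$ with $P=\sum c_ue_u$. Initial forms are multiplicative, so $\Pi_I$ is the
Newton polygon of $P$. Traverse it counterclockwise. For the side from $u$ to $u'$, multiplying
the initial form on the left by $e_{-u}$ gives $z_\nu=q^{\det(u,u')}c_{u'}/c_u$. The product over
all sides is $q^{2\Area(\Pi_I)}$.

In general, let $P\in I$ have minimal order $d$. Every element of $I$ is carried into $\cT P$ by
some nonzero $f\in\cO$, and the $\nu$-initial form of $f$ is a unit unless $\nu=(\pm1,0)$. So $I$
and $\cT P$ have the same data in all other directions. By \eqref{Ephi} we can write
$\phi^\pm=1/\alpha^\pm$, where $\alpha^\pm$ are monic polynomials of the same degree $g$, and
Theorem~\ref{T4.1} gives $\alpha^+(0)=q^{2n(I)}\alpha^-(0)$. On passing from $\cT P$ to $I$, the
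generator for $\nu=(1,0)$ is divided by $\alpha^-$, and the one for $\nu=(-1,0)$ by
$\tau^{-d}(\alpha^+)$. Both horizontal sides become shorter by $g$, so the area drops by $dg$. The
product of the $z_\nu$ is multiplied by
$\alpha^-(0)/(q^{2dg}\alpha^+(0))=q^{-2dg-2n(I)}$.
\end{proof}

\section{Coloured Jones functions}\label{S5}

From now on $q$ is an indeterminate, $F:=\C(q)$, and $\kk$ is an algebraic closure of $F$. There
is an isomorphism $\kk\cong\C$ taking $q$ to any prescribed transcendental number. As $J_K$ has
integer coefficients, this setting computes $n(K)$.

The ideal $I_K$ is defined over $\Q(q)$. In the rest of the paper, $\cO$, $\cT$ and $I_K$ denote
the forms of these objects over $F$. Lemma~\ref{L2.1} and Corollaries~\ref{C4.2} and~\ref{C4.3}
descend from $\kk$, since \eqref{Etel} shows that $\pi_P$ is defined over any subfield containing
$q$ and the coefficients of $P$. We put $\cA:=\C[q^{\pm1},M^{\pm1}]$ and $\cT_0:=\cA[L^{\pm1}]$.

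\subsection{Formal expansion and symmetries}
By Habiro's theorem \cite{Ha}, there are $C_j\in\Z[q^{\pm4}]$, with $C_0=1$, such that the series
\begin{equation}\label{EH}
 \hJ_K:=(M-M^{-1})\sum_{j\ge0}C_j\prod_{i=1}^j\bigl(M^2+M^{-2}-q^{4i}-q^{-4i}\bigr)
\end{equation}
takes the value $(q^2-q^{-2})J_K(k)$ at $M=q^{2k}$, for each $k\in\Z$. It converges in
$\Z[[M-1,q+1]]$. We substitute $M=e^x$, $q=-e^{h/2}$ and regard it as an element of
\[
 \cR:=\C[[x,h]]\ \subset\ \cR':=\cR[h^{-1}] .
\]
The ring $\cR'$ is a $\cT$-module on which $L$ acts by $\tau:x\mapsto x+h$. An element of $\cR'$
that vanishes on infinitely many lines $x=kh$ is zero. Hence
\[
 N_K:=\cT\hJ_K\cong\cT/I_K .
\]
This module is torsion-free over $\cO$, so $I_K=\cl(P)$, where $P$ has order $d=d(K)$. We choose
$P$ with coprime coefficients in $\cA$. We write $\pi_K$ for $\pi_P$, rescaled so that it lies in
$\cA$ and has no nonunit factor depending on $q$ alone.

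We will often use the following fact:
\begin{equation}\label{Esimple}
 \text{the only nonzero $\tau$-stable ideal of $\cR'$ is $\cR'$ itself.}
\end{equation}
Indeed, the intersection of such an ideal with $\cR$ is stable under $(\tau-1)/h$. Its reduction
modulo $h$ is therefore a nonzero ideal of $\C[[x]]$ stable under $d/dx$, and so contains $1$.

\begin{lemma}\label{L5.1}
The ideal $I_K$ is stable under the automorphisms $\sigma:(M,L)\mapsto(M^{-1},L^{-1})$ and
$\epsilon:(M,L)\mapsto(-M,L)$. Consequently $\pi_K(-M)\doteq\pi_K(M)$.
\end{lemma}

\begin{proof}
For $\sigma$ this holds because $J_K(-k)=-J_K(k)$. By \eqref{EH}, the substitution
$q\mapsto\ii q$ multiplies $J_K(k)$ by $(-1)^{k-1}$. Let $\theta_\pm$ be the substitutions
$Q(q,M,L)\mapsto Q(\ii q,\pm M,-L)$, performed with the powers of $L$ written on the right. Apply
$q\mapsto\ii q$ to the identity $(QJ_K)(k)=0$, where $Q\in I_K$. We find that $\theta_+(Q)J_K$
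vanishes at all even $k$, and $\theta_-(Q)J_K$ at all odd $k$. So both operators kill $\hJ_K$ and
belong to $I_K$. Finally, $\epsilon=\theta_+^3\theta_-$.
\end{proof}

The roots of $\pi_K$ thus come in pairs $\pm\lambda$. With Theorem~\ref{TA}, this proves
Theorem~\ref{TC}$(a)$.

\subsection{Admissible modules}
Let $\cB$ be the localization of $\cA$ at the prime ideal $(q+1)$. It is a discrete valuation ring,
and $\tau$ acts trivially on its residue field $\C(M)$. Call a $\cT$-module $E$ \emph{tame} if
$F(M)\otimes_\cO E$ is finite-dimensional and contains a $\cB$-lattice stable under $L^{\pm1}$.
Then $L$ acts linearly on the reduction of this lattice modulo $q+1$. We write $\Sp(E)$ for the
multiset of its eigenvalues, which are algebraic functions of $M$.

By the usual Brauer--Nesbitt argument, $\Sp(E)$ does not depend on the lattice. Subquotients and
tensor products over $\cO$ of tame modules are tame. So are extensions, as one sees by rescaling
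the lattice of the submodule. The multiset $\Sp$ is additive in exact sequences, and for a tensor
product it consists of the pairwise products.

\begin{definition}
A tame submodule $E\subset\cR'$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] at most one member of $\Sp(E)$, counted with multiplicity, is constant;
\item[(A2)] there is an element $e=\sum r_i\otimes g_i\in\cR'\otimes_\cO E$, fixed by the diagonal
action of $L$, such that $\sum r_ig_i=1$.
\end{enumerate}
A knot $K$ is \emph{admissible} if $N_K$ is admissible.
\end{definition}

\begin{lemma}\label{L5.3}
If $E_1\subset\cR'$ is a nonzero tame submodule, then $1\in\Sp(E_1)$. If in addition $E_1$ is
contained in an admissible module $E$, then $E_1$ is admissible.
\end{lemma}

\begin{proof}
Take a stable lattice in $F(M)E_1\subset\Frac\cR$. Rescale it by a power of $q+1$ so that it lies
in the local ring $\cR_{(h)}$ but not in $h\cR_{(h)}$. Its reduction then has a nonzero
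$L$-equivariant map to $\C((x))$, where $L$ acts trivially. So $1\in\Sp(E_1)$.

If $E_1\subseteq E$, then $E_1$ inherits (A1), and $1\notin\Sp(E/E_1)$. A nonzero fixed vector in
$\Frac\cR\otimes_\cO(E/E_1)$, rescaled by a power of $h$, would reduce to an eigenvector with
eigenvalue $1$. Hence the image of $e$ in $\cR'\otimes_\cO(E/E_1)$ is a torsion element. Its
annihilator is $\tau$-stable, so the image is zero by \eqref{Esimple}. As $\cR'$ is flat over
$\cO$, we get $e\in\cR'\otimes_\cO E_1$.
\end{proof}

\begin{proposition}\label{P5.4}
If $K$ is admissible, then $\pi_K$ vanishes at the two points $(q,M)=(-1,\pm1)$. In particular,
$n(K)\ge2$.
\end{proposition}

\begin{proof}
Let $\bar P\ne0$ be the specialization of $P$ at $q=-1$. The reduction of the stable lattice
$\cB[L^{\pm1}]\hJ_K$ is a cyclic $\C(M)[L^{\pm1}]$-module of dimension $d$, and $\bar P$ kills its
generator. So $\bar P$ is proportional to the characteristic polynomial of $L$. By (A1), it is not
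divisible by $(L-1)^2$.

Suppose that $\pi_K$ does not vanish at $(-1,1)$. Then all its translates are units in $\cR$, and
Corollary~\ref{C4.2} gives
\[
 \cR'\otimes_\cO N_K=\cR'[L^{\pm1}]\big/\cR'[L^{\pm1}]P .
\]
Represent $e$ by an operator $Q$. Then $Q\hJ_K=1$ and $(L-1)Q=CP$ for some $C$. Write
$C=(L-1)C'+c$ with $c\in\cR'$, and replace $Q$ by $Q-C'P$. We obtain
\begin{equation}\label{Efac}
 (L-1)Q=cP .
\end{equation}
Multiply $Q$ and $c$ by a power $h^a$ so that $Q$ lies in $\cR[L^{\pm1}]$ and has nonzero
reduction $\bar Q(x,L)$ modulo $h$. Then $c$ also has $h$-adic valuation zero, and
$(L-1)\bar Q=\bar c\bar P$. Hence $\bar Q(x,1)\neq0$. Reducing $Q\hJ_K=h^a$ modulo $h$, we see that
$\bar Q(x,1)\hJ_K(x,0)$ is constant. This is impossible, because $\hJ_K(x,0)=2x+O(x^2)$ by
\eqref{EH}.

Thus $\pi_K$ vanishes at $(-1,1)$, and by Lemma~\ref{L5.1} also at $(-1,-1)$. Its specialization at
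$q=-1$ is nonzero and has two roots, so $n(K)\ge2$ by Theorem~\ref{TA}.
\end{proof}

\subsection{Inhomogeneous recurrences}
Working at the prime $2$ in place of $q+1$ removes the need for condition (A1).

\begin{proof}[Proof of Theorem~\ref{TC}$(b)$]
We work over $\Q(q)$. Multiplying $\beta$ by $q^2-q^{-2}$, we have $Q\hJ_K=\beta$, with $\beta$
still nonzero modulo $2$. By part $(a)$, it suffices to rule out $n(K)=0$. In that case
$I_K=\cT P$ by Corollary~\ref{C4.2}.

Since $\cT\beta=\cO$, some $Q_1\in\cT$ satisfies $Q_1\hJ_K=1$. As in the derivation of
\eqref{Efac}, we may arrange that $(L-1)Q_1=cP$ with $0\ne c\in\cO$. Then $Q_1$ involves only
$L^0,\ldots,L^{d-1}$. Rescale $Q_1$ so that its coefficients lie in $\Z[q^{\pm1}]$ and are not all
divisible by $2$. Now $Q_1\hJ_K=\gamma$ is a nonzero scalar, and setting $M=1$ shows that
$\gamma\in\Z[q^{\pm1}]$.

We claim that $2$ divides $\gamma$. Consider the linear involution $Z^\dagger:=L^{d-1}\sigma(Z)$,
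which permutes the monomials by $L^aM^b\mapsto L^{d-1-a}M^{-b}$. Since $\hJ_K$ changes sign under
$M\mapsto M^{-1}$,
\[
 (Z^\dagger\hJ_K)(M)=-(Z\hJ_K)(q^{2-2d}M^{-1}).
\]
So $Q_1+Q_1^\dagger$ kills $\hJ_K$. It has order less than $d$ and is therefore zero. It follows
that $Q_1=Z-Z^\dagger$ for an operator $Z$ with coefficients in $\Z[q^{\pm1}]$. Substituting
$M=(-q)^{1-d}$ gives
\[
 \gamma=2\,(Z\hJ_K)\bigl((-q)^{1-d}\bigr)\in2\,\Z[[q+1]],
\]
which proves the claim.

Finally, $Q-\beta\gamma^{-1}Q_1\in\cT P\subset\Tl Q_1$, so $Q=Q_2Q_1$ with $Q_2\in\Tl$. The $2$-adic
Gauss valuation on $\Q(q,M)[L^{\pm1}]$ is additive on products, because
$\mathbb{F}_2(q,M)[L^{\pm1}]$ is a domain. Hence $Q_2$ has nonnegative valuation, and
$\beta=\gamma\,Q_2(1)$ has positive valuation. This is a contradiction.
\end{proof}

\section{Families of knots and examples}\label{S6}

In this final section we verify admissibility for the knots to which it applies, prove
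Theorem~\ref{TB}, and compute some indices exactly.

\subsection{Two-bridge knots}
Let $K$ be a two-bridge knot of determinant $D$, and let $\cS$ be the Kauffman bracket skein module
of its exterior over $\C[q^{\pm1}]$. We use the following known facts.

\begin{enumerate}
\item[(S1)] $\cS$ is a module over the invariant subalgebra $\cT_0^\sigma$, with the meridian and
the longitude acting as $-(M+M^{-1})$ and $-(L+L^{-1})$. Pairing with the coloured cores of the
solid torus gives a $\cT_0^\sigma$-linear map from $\cS$ to sequences, which sends the empty link
to $J_K$ \cite{FG,FGL,BS}. Homology modulo $2$ grades $\cS$, with $M$ odd and $L$ even.
\item[(S2)] $\cS$ is free over $\C[q^{\pm1}][M+M^{-1}]$ with basis $y^0,y^1,\ldots,y^{(D-1)/2}$,
where $y$ is a loop around two strands of $K$ \cite[Section~5]{Le}. The basis elements are even,
and $y^0$ is the empty link.
\item[(S3)] $\cS/(q+1)\cS$ is the coordinate ring of the $\mathrm{SL}_2(\C)$-character variety, a
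loop corresponding to minus its trace \cite{Bu,PS,Le}.
\item[(S4)] There are $(D-1)/2$ distinct irreducible characters at which the meridian has trace
$2$, and at each of them the longitude has trace $-2$ \cite{Ri}. There are $(D-1)/2$ distinct
irreducible binary dihedral characters \cite{Kl}. At these the meridian has trace $0$, and the
longitude has trace $2$, since it lies in the second commutator subgroup.
\end{enumerate}

Let $\Theta(M,z)$ be the characteristic polynomial of $L+L^{-1}$ on the free
$\C[M+M^{-1}]$-module $\cS/(q+1)\cS$. Together with the abelian character, each list in (S4) has as
many members as the rank of this module. Therefore
\begin{equation}\label{ETheta}
 \Theta(1,z)=(z-2)(z+2)^{(D-1)/2},\qquad\Theta(\pm\ii,z)=(z-2)^{(D+1)/2}.
\end{equation}

\begin{proposition}\label{P6.1}
Let $K$ be a two-bridge knot.
\begin{enumerate}
\item[$(a)$] The module $N_K$ is finitely generated over $\cO$ and admissible.
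\item[$(b)$] For all $a,b\in\Z$, we have $\ L^a\hJ_K-L^b\hJ_K\in(1+q^{2a+2b}M^2)\,N_K$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ Put $\cE:=\cT_0\otimes_{\cT_0^\sigma}\cS$ and $E:=F\otimes_{\C[q^{\pm1}]}\cE$. Consider the
identities
\[
 L^{b+1}+L^{b-1}=L^b(L+L^{-1}),\qquad (M-M^{-1})L=(ML+M^{-1}L^{-1})-M^{-1}(L+L^{-1}).
\]
By the first, $\cE$ is generated over $\cA$ by the elements $1\otimes y^j$ and $L\otimes y^j$. By
the second, the elements $1\otimes y^j$ suffice once $M-M^{-1}$ is inverted. So $E$ is finitely
generated over $\cO$ and tame, and the reduction of the lattice spanned by $\cE$ is a quotient of
$\C(M)\otimes_{\C[M+M^{-1}]}\cS/(q+1)\cS$. By (S1), $\cT_0\hJ_K$ is a quotient of
$\cT_0(1\otimes y^0)\subseteq\cE$. Hence $\cT_0\hJ_K$ is finitely generated over $\cA$, the module
$N_K$ is tame, and
\begin{equation}\label{Ediv}
 \prod_{\ell\in\Sp(N_K)}(z-\ell-\ell^{-1})\quad\text{divides}\quad\Theta(M,z).
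\end{equation}

Let $\Lambda$ be the reflexive hull of the torsion-free $\cA$-module $\cT_0\hJ_K$. Since $\cA$ is
regular of dimension two, $\Lambda$ is locally free and $\Lambda/\cT_0\hJ_K$ has finite length. In
particular, $F\otimes_{\C[q^{\pm1}]}\Lambda=N_K$. The operator $L$ acts on $\Lambda$, and its
characteristic polynomial on $\Lambda/(q+1)\Lambda$ is
\[
 \xi(M,z)=\prod_{\ell\in\Sp(N_K)}(z-\ell)\in\C[M^{\pm1}][z].
\]
We have $1\in\Sp(N_K)$ by Lemma~\ref{L5.3}. Specializing \eqref{Ediv} and using \eqref{ETheta}, we
get
\begin{equation}\label{Exi}
 \xi(1,z)=(z-1)(z+1)^{d-1},\qquad\xi(\pm\ii,z)=(z-1)^d .
\end{equation}
By the second formula, a constant root of $\xi$ equals $1$. By the first, this root is simple. So
(A1) holds.

Let $\fm$ be the maximal ideal of $\cR$, and put $\hL:=\cR\otimes_\cA\Lambda$. Since $\tau$ is
unipotent on $\cR/\fm^j$, the generalized eigenspaces of the $\C$-linear operator $L$ on
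$\hL/\fm^j\hL$ are $\cR$-submodules. Passing to the limit and using \eqref{Exi}, we obtain an
$L$-stable decomposition $\hL=\hL_{1}\oplus\hL_{-1}$, where $\hL_1$ is free of rank one. The
multiplication map $\cR\otimes_\cA\cT_0\hJ_K\to\cR$ extends to the reflexive hull $\hL$. It is
nonzero and commutes with $L$, so it kills $\hL_{-1}$ and is injective on $\hL_1$. By
\eqref{Esimple}, it maps $\hL_1[h^{-1}]\subseteq\cR'\otimes_\cO N_K$ isomorphically onto $\cR'$. The
preimage of $1$ is the element required in (A2).

$(b)$ Let $\rho:=\epsilon\sigma$, so that $\rho(M)=-M^{-1}$ and $\rho(L)=L^{-1}$. On $\cT_0^\sigma$
this is the grading involution. Hence $\rho$ acts semilinearly on $\cE$ and fixes each
$1\otimes y^j$. By Lemma~\ref{L5.1}, it also acts on $N_K$ and on $\Lambda$, fixing $\hJ_K$.

The fibres of $E$ at $M=\pm\ii$ are spanned by the $1\otimes y^j$, so $\rho$ acts trivially on them.
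All subquotients of the $\cT$-module $E$ are free over $\cO$ by Lemma~\ref{L2.1}. Thus $\rho$ is
also trivial on $N_K/(M\mp\ii)N_K$, and on its submodule $\Lambda/(M\mp\ii)\Lambda$. On the fibres
of $\Lambda$ at $(q,M)=(-1,\pm\ii)$ we therefore have $L=\rho L\rho=L^{-1}$. As $L$ is unipotent
there by \eqref{Exi}, it is the identity.

Now put $j=a+b$. The involution $L^j\rho$ acts on $\cA$ by $M\mapsto-q^{-2j}M^{-1}$, which fixes
the curves $M=\pm\ii q^{-j}$ pointwise. So it acts linearly on the free $\C[q^{\pm1}]$-modules
$\Lambda/(M\mp\ii q^{-j})\Lambda$. Its $(-1)$-eigenspace is a direct summand with zero fibre at
$q=-1$, and hence is zero. Since $L^j\rho(L^a\hJ_K)=L^b\hJ_K$, the difference $L^a\hJ_K-L^b\hJ_K$
is divisible in $N_K$ by both $M-\ii q^{-j}$ and $M+\ii q^{-j}$.
\end{proof}

\subsection{Cables and connected sums}
Let $K'$ be the $(r,p)$-cable of a knot $K$, where $p\ge2$ is the number of strands and
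$\gcd(r,p)=1$. For $k>0$, Morton's formula (\cite{Mo}, in the normalization of \cite{RZ}) states that
\[
 J_{K'}(k)=q^{-rp(k^2-1)}\sum_{j=-(k-1)/2}^{(k-1)/2}q^{4rj(jp+1)}J_K(2jp+1).
\]
Let $\psi$ be the endomorphism $x\mapsto px$ of $\cR'$, so that $\psi(M)=M^p$ and $L\psi=\psi L^p$.
Comparing the sums for $k+1$ and $k-1$ gives
\begin{equation}\label{Ecab}
 (M^{rp}L-M^{-rp}L^{-1})\,\hJ_{K'}=M^r\psi(L\hJ_K)-M^{-r}\psi(L^{-1}\hJ_K).
\end{equation}
For connected sums we have the standard formula
\begin{equation}\label{Esum}
 \hJ_{K_1\#K_2}=\hJ_{K_1}\hJ_{K_2}/(M-M^{-1}).
\end{equation}

\begin{proposition}\label{P6.2}
\begin{enumerate}
\item[$(a)$] Every cable of an admissible knot is admissible.
\item[$(b)$] Let $K_1,K_2$ be admissible. Suppose that a product $\ell_1\ell_2$ with
$\ell_i\in\Sp(N_{K_i})$ is constant only when $\ell_1=\ell_2=1$. Then $K_1\#K_2$ is admissible.
\end{enumerate}
\end{proposition}

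\begin{proof}
$(a)$ The submodule $E_1:=\cO\,\psi(N_K)\subset\cR'$ is a quotient of the pullback of $N_K$ along
$M\mapsto M^p$, on which $L$ acts as $\tau\otimes L^p$. So $E_1$ is tame, and $\Sp(E_1)$ is
contained in the multiset of functions $\ell(M^p)^p$ with $\ell\in\Sp(N_K)$. Put
$E:=E_1+N_{K'}$. By \eqref{Ecab}, $E/E_1$ is a quotient of $\cT/\cT(M^{rp}L-M^{-rp}L^{-1})$, which
is tame with eigenvalues $\pm M^{-rp}$. As $r\neq0$, the module $E$ is tame and satisfies (A1). If
$e$ satisfies (A2) for $N_K$, then $(\psi\otimes\psi)(e)$ satisfies it for $E$. Now apply
Lemma~\ref{L5.3} to $N_{K'}\subseteq E$.

$(b)$ Take $E:=\cR'\cap F(M)N_{K_1}N_{K_2}$, which contains $N_{K_1\#K_2}$ by \eqref{Esum}. After
tensoring with $F(M)$ it becomes a quotient of $F(M)\otimes N_{K_1}\otimes N_{K_2}$. So it is tame,
and the hypothesis gives (A1). The product of the two given fixed elements satisfies (A2). Apply
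Lemma~\ref{L5.3} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
For the unknot, $N_K=\cO$ is admissible. So $(c)$ follows from Propositions~\ref{P6.1}$(a)$,
\ref{P6.2}$(a)$ and~\ref{P5.4}.

An algebraic knot is obtained from the unknot by cablings with $r>0$. By the proof of
Proposition~\ref{P6.2}, the members of $\Sp(N_K)$ other than $1$ then have the form $\pm M^{-a}$
with $a>0$, and this property persists under connected sums. Hence all connected sums of algebraic
knots are admissible.

Now let $K=K_1\#\ldots\#K_s$, where $s\ge1$ and the $K_i$ are two-bridge knots. Put
\[
 G:=\hJ_{K_1}\cdots\hJ_{K_s}=(M-M^{-1})^{s-1}\hJ_K,\qquad E:=N_{K_1}\cdots N_{K_s}\subset\cR'.
\]
By Proposition~\ref{P6.1}, $E$ is tame and finitely generated over $\cO$, and $L^aG-L^bG$ is
divisible by $1+q^{2a+2b}M^2$ in $E$. Since $E/\cT G$ is free, it is divisible in $\cT G$ as well.
The rank of $\cT G$ is $d=d(K)$. Pairs $\{a,b\}$ with a given sum are disjoint, and different sums
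give coprime factors. Column operations thus show that the determinant of $G,LG,\ldots,L^{d-1}G$ is
divisible by
\begin{equation}\label{Eprod}
 \prod_{0\le a<b<d}\bigl(1+q^{2a+2b}M^2\bigr).
\end{equation}
By Corollary~\ref{C4.3}, \eqref{Eprod} divides $\pi_{P'}$, where $P'$ is a minimal operator for $G$.
The operator $P'\cdot(M-M^{-1})^{s-1}$ is minimal for $\hJ_K$. On orbits not containing $\pm1$, its
solution spaces are isomorphic to those of $P'$, so the cotypes agree. The roots of \eqref{Eprod}
lie on such orbits. Hence \eqref{Eprod} divides $\pi_K$, and $n(K)\ge d(d-1)$.

If $s=1$, then $\pi_K$ vanishes at $(q,M)=(-1,\pm1)$ by Proposition~\ref{P5.4}, while
\eqref{Eprod} does not. Their quotient lies in $\cA$ by Gauss's lemma and has at least two roots.
This proves $(a)$.

For any $s$, we have $n(K)\ge2$ if $d\ge2$. If $d=1$, then $N_K$ is tame of rank one, so (A1) is
automatic. It is a directed union of free $\cO$-modules of rank one, so the multiplication map
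$\cR'\otimes_\cO N_K\to\cR'$ is injective. By \eqref{Esimple} this map is bijective, which gives
(A2). Proposition~\ref{P5.4} completes the proof of $(b)$.
\end{proof}

\subsection{Examples}

\begin{example}
For the unknot, $P=q^2(M^2-1)L-(q^4M^2-1)$. At $\lambda=\pm1$ the upper cotype is $\{0\}$ and the
lower cotype is $\{-1\}$, so $\pi_P=M^2-1$ and $n=2$. In Theorem~\ref{T4.4}, the polygon is a
vertical segment, and the two nontrivial generators are $1-q^{-2}L^{\pm1}$. The product of the
$z_\nu$ is $q^{-4}$, as predicted.
\end{example}

\begin{example}
Let $K=T(a,b)$ with $a,b\ge3$. Then $d(K)=3$ by \cite{Tr}, and the right-hand side of \eqref{Ecab}
is
\[
 \beta=q^2(M^{a+b}+M^{-a-b})-q^{-2}(M^{a-b}+M^{b-a}).
\]
Since $\cT\beta=\cO$, the elements $1,\hJ_K,L\hJ_K$ form a basis of $N_K$. Corollary~\ref{C4.3}
gives $\pi_K\doteq\tau(\beta)$, and so $n(K)=2(a+b)$. For $K=T(2,b)$ with $b\ge3$, we have $d(K)=2$
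and
\[
 (L+q^{-2b}M^{-2b})\hJ_K=M^{-b}(q^2M^2-q^{-2}M^{-2})
\]
by \cite{Tr}. In the same way, $\pi_K\doteq q^4M^4-1$ and $n(K)=4$.
\end{example}

\begin{example}
For the figure-eight knot, $d(K)=3$ by \cite[Theorem~1]{Le}. In our normalization, the recurrence
displayed in \cite[Section~5]{KZ} reads $(b_2L^2+b_1L+b_0)\hJ_K=\beta$, where
\[
 b_2\doteq q^4M^4-1,\qquad b_0\doteq\tau(b_2),\qquad
 \beta\doteq(q^4M^2+1)(q^4M^4-1)(q^{12}M^4-1).
\]
A minimal operator is proportional to $(L-1)\beta^{-1}(b_2L^2+b_1L+b_0)$, for which
$a_0/a_3\doteq\tau(\beta)/\beta$. By Corollary~\ref{C4.3}, $\pi_K\doteq\beta$ and $n(K)=10$. The
three factors of \eqref{Eprod} are visible in $\beta$.
\end{example}

\end{document}
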